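\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\title{Self-similar limits in one-dimensional kinetic models:\\
A short proof by comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bassetti and Ladelli [\textit{Ann. Appl. Probab.} \textbf{22} (2012)
1928--1961] proved that the solution of a Kac-like equation with an
$N$-linear gain operator, started in the domain of normal attraction of a
stable law, converges after rescaling to a mixture of stable laws. We give a
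short proof of their theorem under the same hypotheses, including the
description of the limit and of its moments. Convergence follows from
Gronwall's inequality, applied with a majorant that is a sum of two powers.
The mixing law and its moments are obtained from one monotone iteration. The
proof uses no random trees, martingales or limit theorems for triangular
arrays, and it assumes no result on smoothing transformations.
\end{abstract}

\noindent\textit{AMS subject classifications.} 60F05, 82C40.

\noindent\textit{Key words and phrases.} Kac model, self-similar solution,
stable law, smoothing transformation, comparison principle.

\section{Introduction}

We study the long-time behavior of the characteristic functions
$\phi(t,\cdot)$ that solve
\begin{equation}\label{eq:kin}
\frac{\partial}{\partial t}\phi(t,\xi)+\phi(t,\xi)
=\hat Q(\phi(t,\cdot))(\xi),\qquad \phi(0,\xi)=\phi_0(\xi)
\qquad(t>0,\ \xi\in\R).
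\end{equation}
Here $\phi_0$ is the characteristic function of a random variable $X_0$, and
the gain operator is built from nonnegative random variables $A_1,\dots,A_N$
by
\[
\hat Q(\phi)(\xi):=\E[\phi(A_1\xi)\cdots\phi(A_N\xi)].
\]
This class of equations goes back to Bobylev, Cercignani and Gamba
\cite{BCG}. Solutions are taken to be continuous in $t\ge0$ for each $\xi$,
so that \eqref{eq:kin} is equivalent to
\begin{equation}\label{eq:duh}
\phi(t,\xi)=e^{-t}\phi_0(\xi)+\int_0^t e^{s-t}\hat Q(\phi(s,\cdot))(\xi)\,ds.
\end{equation}
Picard iteration gives exactly one solution for each $\phi_0$, because
$\hat Q$ preserves characteristic functions and is $N$-Lipschitz on them in
the uniform norm. A characteristic function $w$ is called a
\textit{self-similar solution} with exponent $\mu^*$ if
\begin{equation}\label{eq:ss}
w(\xi)=\int_0^1\hat Q(w)(\tau^{\mu^*}\xi)\,d\tau\qquad(\xi\in\R).
\end{equation}

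The main theorem of Bassetti and Ladelli \cite[Theorem 2.2]{BL} concerns
initial data in the domain of normal attraction of a $\gamma$-stable law. It
shows that $\phi(t,e^{-\mu^*t}\xi)$ converges to a self-similar solution $w$
for a suitable $\mu^*$, and it describes $w$. Our purpose is to prove this
theorem in a simpler way.

The difficulty is that the hypothesis gives only
$\phi_0(\xi)-w(\xi)=o(|\xi|^\gamma)$ as $\xi\to0$. The rescaled equation does
not amplify an error bounded by $|\xi|^\gamma$, but its contraction estimates
require an error bounded by $|\xi|^\delta$ for a suitable $\delta>\gamma$.
However, a bounded function that is $o(|\xi|^\gamma)$ at the origin is
dominated on the whole line by
\[
\eps|\xi|^\gamma+C_\eps|\xi|^\delta
\]
for every $\eps>0$. The error obeys a \emph{linear} inequality, so the two
terms can be followed separately. The first stays small and the second dies
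out.

Section~\ref{sec:main} states the theorem and discusses earlier work.
Section~\ref{sec:aux} states the auxiliary results, and
Section~\ref{sec:proofs} contains the proofs.

\section{Main results}\label{sec:main}

Our standing assumption on the coefficients is
\begin{equation}\label{eq:two}
P\{\text{at least two of }A_1,\dots,A_N\text{ are positive}\}>0.
\end{equation}
The hypotheses on the initial datum are those of \cite{BL}. They involve the
tail condition
\begin{equation}\label{eq:tail}
\lim_{x\to+\infty}x^\gamma P\{\pm X_0>x\}=c_0^\pm<+\infty,
\qquad c_0^++c_0^->0.
\end{equation}
For $\gamma\in(0,2]$, we say that $(\mathbf H_\gamma)$ holds in each of the
following cases, and we attach a constant $\lambda$ to each.
\begin{itemize}
\item $\gamma=1$, case (a): $X_0$ is integrable with mean $m_0$. Then
$\lambda:=-im_0$.
\item $\gamma=1$, case (b): $X_0$ is symmetric and \eqref{eq:tail} holds.
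Then $\lambda:=\pi c_0^+$.
\item $\gamma=2$: $X_0$ is centered with variance
$\sigma_0^2\in(0,+\infty)$. Then $\lambda:=\sigma_0^2/2$.
\item $\gamma\ne1,2$: \eqref{eq:tail} holds, and $X_0$ is centered if
$\gamma>1$. Then
\[
\lambda:=\frac{\pi}{2\Gamma(\gamma)\sin(\pi\gamma/2)}
\bigl[c_0^++c_0^--i(c_0^+-c_0^-)\tan(\pi\gamma/2)\bigr].
\]
\end{itemize}
Let $S_\gamma$ be a random variable whose characteristic function is given by
\[
\hat g_\gamma(\xi)=e^{-\lambda\xi^\gamma},\qquad
\hat g_\gamma(-\xi)=\overline{\hat g_\gamma(\xi)}\qquad(\xi\ge0).
\]
In case (a) of $(\mathbf H_1)$, $S_\gamma$ is the constant $m_0$. In all other
cases $\Re\lambda>0$ and $S_\gamma$ is $\gamma$-stable.

\subsection{Convergence to self-similar solutions}

For $s>0$ put
\[
\CS(s):=\E\Bigl[\sum_{i=1}^NA_i^s\Bigr]-1\in(-1,+\infty],
\qquad \mu(s):=\frac{\CS(s)}{s}.
\]
We work under the spectral condition
\begin{equation}\label{eq:spec}
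\mu(\delta)<\mu(\gamma)<+\infty\qquad\text{for some }\delta>\gamma.
\end{equation}
The mixing law in the limit will solve
\begin{equation}\label{eq:fix}
Z\stackrel{\mathcal L}{=}\sum_{i=1}^NB_iZ_i,
\qquad B_i:=\Theta^{\CS(\gamma)}A_i^\gamma,
\end{equation}
where $\Theta$ is uniform on $(0,1)$, each $Z_i$ has the law of $Z$, and
$\Theta,(A_1,\dots,A_N),Z_1,\dots,Z_N$ are independent.

\begin{proposition}\label{prop:Z}
Let $\gamma\in(0,2]$ and assume \eqref{eq:two} and \eqref{eq:spec}.
\begin{itemize}
\item[\rm(i)] Equation \eqref{eq:fix} has a solution $Z\ge0$ with $\E Z=1$,
and its law $\zeta_{\infty,\gamma}$ is unique.
\item[\rm(ii)] At most one $q\ne\gamma$ satisfies $\mu(q)=\mu(\gamma)$. Call
it $q_\gamma^*$, and put $q_\gamma^*:=+\infty$ if there is none. For
$p>\gamma$, the inequality $\mu(p)<\mu(\gamma)$ is equivalent to
$p<q_\gamma^*$ when $q_\gamma^*$ is finite, and to $\CS(p)<+\infty$ otherwise.
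\item[\rm(iii)] $Z=1$ a.s.\ if and only if $\sum_iA_i^\gamma=1$ a.s. For
$p>\gamma$, $\E Z^{p/\gamma}$ is finite if and only if $\mu(p)<\mu(\gamma)$.
\end{itemize}
\end{proposition}

\begin{theorem}[Bassetti and Ladelli]\label{thm:main}
Let $\gamma\in(0,2]$ and assume \eqref{eq:two}, \eqref{eq:spec} and
$(\mathbf H_\gamma)$. Put $V_\infty:=Z^{1/\gamma}S_\gamma$, where $Z$ has law
$\zeta_{\infty,\gamma}$ and is independent of $S_\gamma$.
\begin{itemize}
\item[\rm(i)] The characteristic function of $V_\infty$,
\[
w_{\infty,\gamma}(\xi)=\int_{[0,\infty)}\hat g_\gamma(\xi z^{1/\gamma})\,
\zeta_{\infty,\gamma}(dz),
\]
solves \eqref{eq:ss} with $\mu^*=\mu(\gamma)$, and
\[
\lim_{t\to+\infty}\phi\bigl(t,e^{-\mu(\gamma)t}\xi\bigr)
=w_{\infty,\gamma}(\xi)\qquad(\xi\in\R).
\]
\item[\rm(ii)] Suppose that $\gamma\ne1,2$, or that case {\rm(b)} of
$(\mathbf H_1)$ holds. Then $V_\infty$ is $\gamma$-stable if and only if
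$\sum_iA_i^\gamma=1$ a.s. For $p>0$, $\E|V_\infty|^p$ is finite if and only if
$p<\gamma$.
\item[\rm(iii)] Suppose that $\gamma=1$ and that case {\rm(a)} holds with
$m_0\ne0$. Then $V_\infty=m_0$ a.s.\ if and only if $\sum_iA_i=1$ a.s. For
$p>1$, $\E|V_\infty|^p$ is finite if and only if $\mu(p)<\mu(1)$.
\item[\rm(iv)] Suppose that $\gamma=2$. Then $V_\infty$ is Gaussian if and
only if $\sum_iA_i^2=1$ a.s. For $p>2$, $\E|V_\infty|^p$ is finite if and only
if $\mu(p)<\mu(2)$.
\end{itemize}
\end{theorem}

\begin{remark}
The wording differs from \cite{BL} at two points, where the original needs a
small correction. First, (iii) requires $m_0\ne0$. For $m_0=0$, part (i) still
applies and gives $V_\infty=0$, whatever the value of $\sum_iA_i$.

Second, the moment condition in (iii) and (iv) is written in \cite{BL} as
$p<q_\gamma^*$. By Proposition~\ref{prop:Z}(ii) the two conditions agree
unless $q_\gamma^*=\CS(p)=+\infty$, and in that case the $p$th moment is
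infinite. This case does occur. Take $\gamma=1$, $N=2$, $p>2$ and $A_1=A_2$,
with mean $1/2$, second moment less than $1/2$ and no finite moment of higher
order.
\end{remark}

\subsection{Comparison with previous results}

The proof in \cite{BL} represents the solution as a weighted sum over the
leaves of a random recursive tree. It then uses a P\'olya urn, a martingale of
weights and its uniform integrability, a conditional central limit theorem, a
limit theorem for the size of the tree and a beta--gamma identity.
Proposition~\ref{prop:Z} is deduced there from the theory of smoothing
transformations; see \cite{DL,Liu}. Bogus, Buraczewski and Marynych \cite{BBM}
simplified the representation by means of a continuous-time branching random
walk, which was developed further in \cite{BKM,BDM}. A proof of
Theorem~\ref{thm:main} along that route still has to construct the process,
show that its additive martingale converges in $L^1$, and pass to the limit in
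a randomly weighted sum. None of these steps is needed below. On the other
hand, branching random walks give nondegenerate limits in regimes where
\eqref{eq:spec} fails, and we do not obtain those.

Our argument is closest to two analytic works. Lemma~\ref{lem:comp} is a form
of the pointwise comparison estimate of Bobylev, Cercignani and Gamba
\cite[Theorem 5.2 of the arXiv version]{BCG}. They apply it to a single power
of $|\xi|$, and they assume a remainder $O(|\xi|^{\gamma+\eps})$ in the
expansion of the initial datum, which $(\mathbf H_\gamma)$ does not provide.
Cannone and Karch \cite{CK} proved the analogue of
Proposition~\ref{prop:stab}, with remainder $o(|\xi|^\gamma)$, for the elastic
Boltzmann equation with $\gamma<2$. In their setting the quantity that
corresponds to $\CS(\gamma)$ is positive, and they note that their proof fails
when it vanishes. The majorant with two powers works for every sign of
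$\CS(\gamma)$ and for unbounded $A_i$. Splitting a remainder in this way is
familiar from Lindeberg's proof of the central limit theorem.

For Proposition~\ref{prop:Z} we use the classical monotone iteration of
Laplace transforms (see Durrett and Liggett \cite{DL}) and the moment method
of Kahane and Peyri\`ere \cite{KP}. The elementary inequality \eqref{eq:elem}
replaces the usual induction on the order of the moment, and uniqueness comes
from Proposition~\ref{prop:stab}. The contribution of this note is to show
that these elementary tools give the whole of Theorem~\ref{thm:main}.

\section{Some estimates for characteristic functions}\label{sec:aux}

The first two results compare solutions $\phi$ and $\psi$ of \eqref{eq:kin}
with initial data $\phi_0$ and $\psi_0$.

\begin{lemma}\label{lem:comp}
Let $\gamma,\delta>0$ be such that $\CS(\gamma)$ and $\CS(\delta)$ are finite,
and let $\eps,C\ge0$. If
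$|\phi_0(\xi)-\psi_0(\xi)|\le\eps|\xi|^\gamma+C|\xi|^\delta$ for all $\xi$,
then
\begin{equation}\label{eq:comp}
|\phi(t,\xi)-\psi(t,\xi)|\le
\eps e^{\CS(\gamma)t}|\xi|^\gamma+Ce^{\CS(\delta)t}|\xi|^\delta
\qquad(t\ge0,\ \xi\in\R).
\end{equation}
\end{lemma}

\begin{proposition}\label{prop:stab}
Assume \eqref{eq:spec}. If $\phi_0(\xi)-\psi_0(\xi)=o(|\xi|^\gamma)$ as
$\xi\to0$, then
\[
\lim_{t\to+\infty}\bigl|\phi(t,e^{-\mu(\gamma)t}\xi)
-\psi(t,e^{-\mu(\gamma)t}\xi)\bigr|=0\qquad(\xi\in\R).
\]
\end{proposition}

The next lemma supplies the solution with which $\phi$ will be compared.

\begin{lemma}\label{lem:mix}
Let $\CS(\gamma)$ be finite, and let $Z\ge0$ solve \eqref{eq:fix} with
$\E Z=1$. Let $\hat g$ be a characteristic function of the form
$\hat g(\xi)=e^{-\lambda\xi^\gamma}$ for $\xi\ge0$, and put
$w(\xi):=\E\,\hat g(\xi Z^{1/\gamma})$. Then $w$ solves \eqref{eq:ss} with
$\mu^*=\mu(\gamma)$, the function $\psi(t,\xi):=w(e^{\mu(\gamma)t}\xi)$ solves
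\eqref{eq:kin} with initial datum $w$, and
\[
w(\xi)=1-\lambda\xi^\gamma+o(\xi^\gamma)\qquad(\xi\downarrow0).
\]
\end{lemma}

The initial datum enters only through the following classical expansion; see
\cite[Section 2.6]{IL}. We include its proof for completeness.

\begin{lemma}\label{lem:exp}
Under $(\mathbf H_\gamma)$, $\phi_0(\xi)=1-\lambda\xi^\gamma+o(\xi^\gamma)$ as
$\xi\downarrow0$.
\end{lemma}

\section{Proofs}\label{sec:proofs}

Identities and expansions for characteristic functions are checked for
$\xi\ge0$; they extend to $\xi<0$ by conjugation.

\subsection{Proofs of Section \ref{sec:aux}}

\begin{proof}[Proof of Lemma \ref{lem:comp}]
Write $u(t,\xi)$ and $h(t,\xi)$ for the left and right sides of
\eqref{eq:comp}. For numbers in the closed unit disc,
$|\prod_iz_i-\prod_iz_i'|\le\sum_i|z_i-z_i'|$. Hence \eqref{eq:duh} gives
\[
u(t,\xi)\le e^{-t}u(0,\xi)
+\int_0^te^{s-t}\,\E\Bigl[\sum_iu(s,A_i\xi)\Bigr]ds.
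\]
The function $h$ satisfies the same relation with equality, because
$\E\sum_i|A_i\xi|^p=(1+\CS(p))|\xi|^p$ for $p=\gamma,\delta$. Put
$D(t):=\sup_\xi\,(u(t,\xi)-h(t,\xi))^+$. This function is lower
semicontinuous, $0\le D\le2$ and $D(0)=0$. Subtracting the two relations gives
$D(t)\le N\int_0^tD(s)\,ds$, so $D\equiv0$ by Gronwall's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stab}]
Given $\eps>0$, choose $\eta>0$ such that
$|\phi_0(\xi)-\psi_0(\xi)|\le\eps|\xi|^\gamma$ for $|\xi|\le\eta$. For
$|\xi|>\eta$ this difference is at most $2\le2\eta^{-\delta}|\xi|^\delta$. So
Lemma~\ref{lem:comp} applies with $C=2\eta^{-\delta}$ and yields
\[
\bigl|\phi(t,e^{-\mu(\gamma)t}\xi)-\psi(t,e^{-\mu(\gamma)t}\xi)\bigr|
\le\eps|\xi|^\gamma+Ce^{-\delta[\mu(\gamma)-\mu(\delta)]t}|\xi|^\delta.
\]
Let $t\to+\infty$ and then $\eps\downarrow0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mix}]
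For $\xi\ge0$ we have $w(\xi)=\E e^{-\lambda\xi^\gamma Z}$. The expansion
follows by dominated convergence, since $|e^{-z}-1|\le|z|$ for $\Re z\ge0$.
Using \eqref{eq:fix} and conditioning on $\Theta,A_1,\dots,A_N$, we get
\[
w(\xi)=\E\Bigl[\prod_ie^{-\lambda\xi^\gamma B_iZ_i}\Bigr]
=\E\Bigl[\prod_iw\bigl(\Theta^{\mu(\gamma)}A_i\xi\bigr)\Bigr],
\]
which is \eqref{eq:ss}. Evaluate \eqref{eq:ss} at $e^{\mu(\gamma)t}\xi$ and
substitute $\tau=e^{s-t}$ to obtain
\[
\psi(t,\xi)=\int_{-\infty}^te^{s-t}\hat Q(\psi(s,\cdot))(\xi)\,ds.
\]
Splitting this integral at $s=0$ gives \eqref{eq:duh} for $\psi$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:exp}]
For $\gamma=2$, and in case (a) of $(\mathbf H_1)$, this is Taylor's formula.
In the other cases let $k(y)$ be $e^{iy}$, $i\sin y$ or $e^{iy}-1$ according
as $\gamma<1$, $\gamma=1$ or $\gamma>1$. Then
$\phi_0(\xi)-1=i\,\E\int_0^{\xi X_0}k(y)\,dy$, where we use symmetry if
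$\gamma=1$ and centering if $\gamma>1$. For $\xi>0$ put
$G_\xi^\pm(y):=\xi^{-\gamma}P\{\pm\xi X_0>y\}$. Truncating $\xi X_0$ at
$\pm R$ and applying Fubini's theorem, we find
\[
\frac{\phi_0(\xi)-1}{\xi^\gamma}=\lim_{R\to+\infty}
i\int_0^R\bigl[k(y)G_\xi^+(y)-\overline{k(y)}\,G_\xi^-(y)\bigr]dy.
\]
By \eqref{eq:tail}, the nonincreasing functions $G_\xi^\pm$ are bounded by a
fixed multiple of $y^{-\gamma}$ and tend to $c_0^\pm y^{-\gamma}$ as
$\xi\downarrow0$. Dominated convergence applies on $(0,R)$, and on
$(0,\infty)$ if $\gamma>1$. If $\gamma\le1$, the second mean value theorem
bounds the contribution of $(R,\infty)$ by $O(R^{-\gamma})$, uniformly in
$\xi$. The quotient therefore tends to $i(c_0^+I-c_0^-\bar I)$, where
\[
I:=\int_0^\infty k(y)y^{-\gamma}dy=
\begin{cases}
i\pi/2,&\gamma=1,\\
i\,\Gamma(1-\gamma)e^{-i\pi\gamma/2},&\gamma\ne1.
\end{cases}
\]
This limit equals $-\lambda$; for $\gamma\ne1$ use
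$\Gamma(\gamma)\Gamma(1-\gamma)=\pi/\sin(\pi\gamma)$.
\end{proof}

\subsection{Proofs of Section \ref{sec:main}}

\begin{proof}[Proof of Proposition \ref{prop:Z}]
For $r\ge1$, the quantity $a(r):=\E\sum_iB_i^r$ equals
$(1+\CS(r\gamma))/(1+r\CS(\gamma))$ if the denominator is positive, and
$+\infty$ otherwise. Hence $a(1)=1$, and
\[
a(r)<1\iff\mu(r\gamma)<\mu(\gamma).
\]

\textit{Construction.} Let $Z^{(0)}:=1$ and $Z^{(n+1)}:=\sum_iB_iZ_i^{(n)}$,
where the $Z_i^{(n)}$ are copies of $Z^{(n)}$, independent of each other and
of $(B_1,\dots,B_N)$. Every $Z^{(n)}$ has mean one. The Laplace transforms
$L_n(x):=\E e^{-xZ^{(n)}}$, $x\ge0$, satisfy
\[
L_{n+1}(x)=\E\Bigl[\prod_iL_n(B_ix)\Bigr].
\]
Jensen's inequality gives $L_1\ge L_0$, and the recursion preserves order. So
$L_n$ increases to a limit $L$ with $e^{-x}\le L(x)\le1$ and
$L(x)=\E\prod_iL(B_ix)$. By the continuity theorem, $Z^{(n)}$ converges in law
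to a solution $Z\ge0$ of \eqref{eq:fix}.

\textit{Moments.} For $r>1$ and $x_1,\dots,x_N\ge0$,
\begin{equation}\label{eq:elem}
\sum_ix_i^r\le\Bigl(\sum_ix_i\Bigr)^r
\le\sum_ix_i^r+rN^{r-1}\sum_{i\ne j}x_i^{r-1}x_j.
\end{equation}
The first inequality is strict when at least two of the $x_i$ are positive.
For the second, let $x_k$ be the largest term and apply the mean value theorem
to $x^r$ on $[x_k,\sum_ix_i]\subset[0,Nx_k]$.

Suppose that $a(r)<1$, and put $M_n:=\E(Z^{(n)})^r$. We have
$\E[B_i^{r-1}B_j]\le a(r)<1$, $\E Z^{(n)}=1$ and
$\E(Z^{(n)})^{r-1}\le M_n^{1-1/r}$. Therefore \eqref{eq:elem} and independence
give
\[
M_{n+1}\le a(r)M_n+rN^{r+1}M_n^{1-1/r}.
\]
Since $M_0=1$, induction shows that $M_n\le[rN^{r+1}/(1-a(r))]^r$ for all $n$.
By Fatou's lemma $\E Z^r$ is finite. The choice $r=\delta/\gamma$ shows that
the $Z^{(n)}$ are uniformly integrable, so $\E Z=1$.

Conversely, suppose that $r>1$ and that $\E Z^r$ is finite. By \eqref{eq:two}
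and $P\{Z>0\}>0$, with positive probability at least two of the $B_iZ_i$ are
positive. The first inequality in \eqref{eq:elem} then gives
$a(r)\E Z^r<\E Z^r$, so $a(r)<1$. This proves the moment criterion in (iii).

\textit{Uniqueness.} Let $Z'\ge0$ be another solution with mean one. Apply
Lemma~\ref{lem:mix} with $\hat g(\xi)=e^{-|\xi|^\gamma}$ to $Z$ and to $Z'$.
We get two solutions of \eqref{eq:kin} whose initial data differ by
$o(|\xi|^\gamma)$ and which do not depend on $t$ after rescaling. By
Proposition~\ref{prop:stab},
$\E e^{-|\xi|^\gamma Z}=\E e^{-|\xi|^\gamma Z'}$ for all $\xi$. So $Z$ and
$Z'$ have the same law, and (i) is proved.

\textit{Degeneracy.} If $\sum_iA_i^\gamma=1$ a.s., then $\CS(\gamma)=0$ and
$Z^{(n)}=1$ for all $n$, so $Z=1$. If $Z=1$, then
$\sum_iA_i^\gamma=\Theta^{-\CS(\gamma)}$ a.s. The two sides are independent,
hence constant. Thus $\CS(\gamma)=0$ and both sides equal one. This completes
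(iii).

\textit{The threshold.} The convex function $f(s):=\CS(s)-s\mu(\gamma)$ has
the sign of $\mu(s)-\mu(\gamma)$, and $f(\delta)<0=f(\gamma)$. So $f>0$ on
$(0,\gamma)$ and $f<0$ on $(\gamma,\delta]$. If $f$ has a zero $q>\delta$,
then $f<0$ on $(\gamma,q)$ and $f>0$ on $(q,\infty)$. If it has none and
$\CS(p)$ is finite for some $p>\delta$, then $f(p)<0$, because $f$ is
continuous on $[\delta,p]$ by dominated convergence. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $w:=w_{\infty,\gamma}$. By Lemma~\ref{lem:mix}, $w$ solves
\eqref{eq:ss} and $\psi(t,\xi):=w(e^{\mu(\gamma)t}\xi)$ solves
\eqref{eq:kin}. By Lemmas~\ref{lem:mix} and~\ref{lem:exp},
$\phi_0(\xi)-w(\xi)=o(|\xi|^\gamma)$. Proposition~\ref{prop:stab} now gives
(i).

For the moments we use
\[
\E|V_\infty|^p=\E Z^{p/\gamma}\cdot\E|S_\gamma|^p\qquad(p>0).
\]
In (ii)--(iv) both factors are positive. In (ii), $S_\gamma$ is a
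nondegenerate stable variable of index $\gamma<2$, so the second factor is
finite exactly when $p<\gamma$, and for such $p$ the first factor is at most
one. In (iii) and (iv) the second factor is always finite, and
Proposition~\ref{prop:Z}(iii) applies to the first.

By Proposition~\ref{prop:Z}(iii), it remains to show that $V_\infty$ is
$\gamma$-stable, equal to $m_0$, or Gaussian, respectively, if and only if
$Z=1$ a.s. Sufficiency is clear. So is necessity in (iii), where
$V_\infty=m_0Z$. In (ii) and (iv), suppose that $V_\infty$ is $\gamma$-stable
(Gaussian if $\gamma=2$), with any location and skewness. Then
$|w(\xi)|=e^{-c|\xi|^\gamma}$ for some $c$, and the expansion in
Lemma~\ref{lem:mix} forces $c=\Re\lambda>0$. The function
\[
F(z):=\E e^{z(1-Z)}\qquad(\Re z\ge0)
\]
is continuous, is holomorphic for $\Re z>0$, and satisfies
$|F(z)|\le e^{|z|}$. Since
$F(\lambda\xi^\gamma)=e^{\lambda\xi^\gamma}w(\xi)$ and
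$F(\bar z)=\overline{F(z)}$, we have $|F|=1$ on the rays from the origin
through $\lambda$ and $\bar\lambda$. If $\lambda$ is real, this gives
$F(1)=1$. Otherwise the two rays bound a sector of opening less than $\pi$
that contains $1$. By the Phragm\'en--Lindel\"of theorem
\cite[Section 5.61]{T}, a function that is holomorphic in such a sector,
continuous on its closure, $O(e^{|z|})$, and of modulus at most one on the
boundary has modulus at most one inside. In both cases
\[
\E e^{1-Z}=F(1)\le1=e^{\E[1-Z]},
\]
and the strict convexity of the exponential gives $Z=1$ a.s.
\end{proof}

\begin{remark}
Lemma~\ref{lem:comp} also gives the degenerate case \cite[Theorem 2.3]{BL}.
Assume $(\mathbf H_\gamma)$ and $\mu(\delta)<\mu(\gamma)<+\infty$ for some
$\delta\in(0,\gamma)$. By Lemma~\ref{lem:exp},
$|\phi_0(\xi)-1|\le C|\xi|^\delta$ on $\R$ for some $C$. Comparison with the
solution $\psi\equiv1$ yields
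\[
\bigl|\phi(t,e^{-\mu(\gamma)t}\xi)-1\bigr|
\le Ce^{-\delta[\mu(\gamma)-\mu(\delta)]t}|\xi|^\delta\longrightarrow0
\qquad(t\to+\infty).
\]
\end{remark}

\end{document}
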